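# Anisotropic homogeneous turbulence: bounds at all orders on the hierarchy and intermittency of sector exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the scaling exponents $\xi^j(p)$ of multipoint increment correlations of order $p$ in the SO(3) sector $j$. For the Navier–Stokes random Kolmogorov flow, assuming only that velocity moments stay bounded and increments stay small as the viscosity vanishes, we find an exact law in every even sector and at every odd order. It confines $\xi^j(p)$ to within $j+1$ of the isotropic exponent. Anisotropic sectors therefore saturate at high order if and only if the isotropic one does. For a Kraichnan scalar with the same type of forcing and roughness $1<\epsilon<2$, we prove without assumptions that the gap lies between $\gamma j$ and $j+1$ at every even order, with $\gamma>0$ independent of the order. In this model the exponents grow linearly in $j$ and saturate in $p$ within each sector.

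---

In Kolmogorov's 1941 picture, the small scales of a turbulent flow forget the directions singled out by the forcing. The SO(3) decomposition [1] turns this into a statement about exponents. Each sector of angular momentum $j$ has its own family $\xi^j(p)$, and the gap above the isotropic family gives the rate at which isotropy is recovered.

Biferale and Toschi [2] measured these exponents for $p=2,4$ and $j\le6$ in a homogeneous random Kolmogorov flow (RKF). They found a hierarchy that keeps increasing with $j$. They also found little change with $p$ for $j=4,6$, which they read as strong intermittency and possibly saturation. Later simulations support the hierarchy and its universality [3,4]. Theory offers the dimensional estimate $(p+j)/3$ [3] and a closure at second order [5]. The measured gap tends to shrink as $p$ grows [6]. We know of no upper bound on the anisotropic exponents at all orders that follows from the Navier–Stokes equations.

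More is known in Kraichnan models [7]. The second-order hierarchy has been solved for scalars, magnetic fields and vectors with pressure [8,9]. At higher orders the scalar hierarchy is known perturbatively, at fixed $p$ and for $j\le p$ [8]. Saturation of the isotropic exponents was predicted by instanton calculations [10] and seen numerically [11]. A recent proof of anomalous scaling in a related model concerns rotation-averaged moments at small roughness [12]. None of these results controls the anisotropic sectors jointly in $j$ and $p$.

In this letter we obtain such control. After describing the two systems and stating the results, we treat the isotropic sector, then the hierarchy in $j$, and finally the intermittency of the anisotropic sectors.

Let us first specify the flows. As in [2], the RKF is periodic and hyperviscous. We represent its random phases by independent Brownian motions:

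$$
dv+\mathbb P(v\cdot\nabla v)\,dt=-\nu\Delta^2v\,dt+e_3\sum_{l=1,2}f_l\,(\cos lx_1\,dW_l+\sin lx_1\,dW_l').
\tag{1}
$$

Here $\mathbb P$ projects on solenoidal fields and $f_1\ne0$. We write $\delta_yv=v(y)-v(0)$ and consider smooth, stationary, homogeneous solutions such that

$$
\sup_\nu\langle|v|^p\rangle<\infty\ \text{ for all }p,\qquad
\lim_{y\to0}\,\sup_\nu\langle|\delta_yv|^2\rangle=0 .
\tag{H}
$$

No scaling is assumed. By interpolation, the second condition holds at every order. Correlation functions therefore converge locally uniformly along a sequence $\nu\to0$, and we work with any such limit.

The second system is a stationary, damped scalar in $\mathbb R^3$,

$$
\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta-\tfrac12\theta+f .
$$

The source is Gaussian and white in time, with spatial covariance $\cos y_1$. The velocity is Gaussian and white in time, and its increments have covariance $2D(y)$, where

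$$
D(y)=|y|^\epsilon\big[(2+\epsilon)I-\epsilon\,\hat y\otimes\hat y\big].
$$

The equal-time correlation functions obey [7,13]

$$
\Big(\frac p2-M\Big)C_p=\sum_{a<b}\cos\big(e_1\cdot(x_a-x_b)\big)\,C_{p-2},\qquad
M=-\sum_{a<b}D(x_a-x_b):\nabla_a\nabla_b+\kappa\sum_a\Delta_a ,
\tag{2}
$$

where $C_{p-2}$ omits $x_a$ and $x_b$. We verify (H) for $\theta$ below and take the limit $\kappa\to0$ in the same way.

We now turn to the SO(3) decomposition. Let

$$
F_p(y_1,\dots,y_p)=\langle\delta_{y_1}v\otimes\cdots\otimes\delta_{y_p}v\rangle ,
$$

or the same expression with $\theta$. Rotations $U_g$ act on all arguments and indices. The projector on sector $j$ is $\Pi_j=(2j+1)\int\chi_j(g)U_g\,dg$, where the character satisfies $|\chi_j|\le2j+1$.

Define $\xi^j(p)$ as the supremum of the $\sigma$ for which

$$
\sup_{|y_a|\le r}|\Pi_jF_p|=O(r^\sigma),\qquad r\to0 .
$$

Define $\zeta(p)$ in the same way from $\sup_{|y|\le r}\langle|\delta_yv|^p\rangle$. The two-point structure functions are obtained by setting all the $y_a$ equal.

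**Theorem 1.** *For the RKF under (H), every even $j\ge2$ and every odd $p\ge3$,*

$$
\zeta(p)\le\xi^j(p)\le\zeta(p-3)+j+1 .
\tag{3}
$$

**Theorem 2.** *For the scalar with $1<\epsilon<2$ there are $\gamma>0$ and $\zeta_*<\infty$, depending only on $\epsilon$, such that for all even $j,p\ge2$,*

$$
\zeta(p)+\gamma j\le\xi^j(p)\le\zeta(p-2)+j+2-\epsilon,\qquad \zeta(p)\le\zeta_* .
\tag{4}
$$

We begin with the isotropic sector. Hölder's inequality gives $\xi^j(p)\ge\zeta(p)$, which is the left side of (3). It also shows that $\zeta$ is concave and, since all moments are bounded, nondecreasing, with $\zeta(0)=0$. Averaging $\|\delta_yv\|_p\le\|\delta_zv\|_p+\|\delta_{y-z}v\|_p$ over $z$ bounds increment moments by their means over a ball. Hence $\xi^0(p)=\zeta(p)$ for even $p$.

For the RKF, the viscous term in the Kármán–Howarth–Monin relation [14] vanishes in the limit by (H). What remains is

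$$
\nabla\cdot\langle\delta_yv\,|\delta_yv|^2\rangle=-2\sum_lf_l^2\cos ly_1 .
$$

Integrating over a small ball gives $\zeta(3)\le1$.

For the scalar, $\theta$ is Gaussian with variance at most 1 once the velocity is given, so its moments are bounded. The spherical mean $c(r)$ of $C_2$ solves

$$
2r^{-2}\big[(r^{2+\epsilon}+\kappa r^2)c'\big]'=c-\frac{\sin r}{r}.
$$

Thus $|c'|\le r^{1-\epsilon}/3$, which completes the proof of (H). In the limit $c(0)<1$, since otherwise Gronwall's inequality would give $c\equiv1$, which is not a solution. We recover the classical value $\zeta(2)=2-\epsilon$. In both systems, concavity and monotonicity now give

$$
\zeta(p)<p\qquad(p\ge2).
\tag{5}
$$

To go further with the scalar we use particles [13]. The operator $M$ generates the diffusion of the relative positions $Z_a=X_a-X_1$, and it is strictly elliptic for $\kappa>0$. Any subset of the particles is again a system of the same kind. Write $\varrho(x)=\max_a|x_a-x_1|$ for the size of a configuration, and let a bar denote the average over its rotations.

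Give the particles real weights $c_a$ with $\sum c_a=0$ and $\sum|c_a|\le2p$. Define

$$
\phi(x)=\Big|\sum_ac_ae^{ie_1\cdot x_a}\Big|^2,\qquad
V=\int_0^\infty e^{-s}\phi(X_s)\,ds,\qquad h_m(x)=\mathbb E_xV^m .
$$

These functions are bounded independently of the number of particles. The Markov property gives

$$
(m-M)h_m=m\,\phi\,h_{m-1},\qquad h_0=1 .
\tag{6}
$$

Let $\mu$ be a sum of at most $p$ terms $\pm(\delta_y-\delta_0)$. Given the velocity, $\int\theta\,d\mu$ is Gaussian with variance $\int_0^\infty e^{-s}|\hat\mu_s(e_1)|^2ds$, where $\mu_s$ is $\mu$ transported backward in time. Release $N$ particles from each atom of $\mu$, sharing its weight. They are independent given the velocity, so

$$
(2m-1)!!\;h_m\longrightarrow\Big\langle\Big(\int\theta\,d\mu\Big)^{2m}\Big\rangle\qquad(N\to\infty),
\tag{7}
$$

uniformly in $\kappa$ and in the positions. By polarization, $F_p$ is a fixed linear combination of such moments with $2m=p$.

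We may therefore let $\kappa\to0$ first and $N\to\infty$ afterwards. Particle estimates below are meant as upper or lower limits as $\kappa\to0$, and their constants never depend on the number of particles.

**Lemma 1.** *Let $1<\epsilon<2$. There is $A=A(\epsilon)\ge1$ such that, for $0<\ell\le1$ and any number of particles,*

$$
\limsup_{\kappa\to0}\ \sup_{\varrho(x)\le R}\ \mathbb P_x\Big\{\max_a\sup_{t\le s}|Z_a(t)-Z_a(0)|>\ell R\Big\}\le A\exp\Big(-\frac{\ell^2R^{2-\epsilon}}{As}\Big).
$$

*Proof.* The argument is a dyadic chaining. By scaling take $R=1$. Call the left side $\mathcal Q(s,\ell)$, with the supremum taken over systems of at most $n$ particles.

The separation of a pair is a martingale whose quadratic variation has a bounded rate while the separation is bounded. If it starts below 4, the exponential martingale inequality gives

$$
\mathbb P\{\text{it changes by more than }\ell\text{ within time }s\}\le6e^{-c\ell^2/s}.
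\tag{8}
$$

Split $[0,s]$ into two halves. At the start of each half, provided $\varrho\le2$, choose a maximal $\frac12$-separated set of particles as leaders. There are at most $9^3$ of them. Attach each particle to a leader within distance $\frac12$.

Require each leader to move by at most $\eta/2$ relative to particle 1, and each particle to move by at most $\ell/2$ relative to its leader. Doubling all lengths turns a group into a system of size at most 1, followed for a time $2^{2-\epsilon}s/2$. If $\ell+\eta\le1$, success in the first half keeps $\varrho\le2$. Therefore

$$
\mathcal Q(s,\ell+\eta)\le A_0\big[\mathcal Q(2^{1-\epsilon}s,\ell)+6e^{-c\eta^2/s}\big],\qquad A_0=2\cdot9^3 .
$$

Put $\omega=2^{(1-\epsilon)/4}<1$ and iterate with $\eta_k=\frac\ell2(1-\omega)\omega^k$. After $K$ steps the remainder is at most $A_0^K\mathcal Q(\omega^{4K}s,\ell/2)$. By (8) and a union bound over the $n$ particles, it tends to zero. Hence

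$$
\mathcal Q(s,\ell)\le\sum_{k\ge0}6A_0^{k+1}\exp\big(-c'\omega^{-2k}\ell^2/s\big).
$$

This gives the claim for $\ell^2\ge s$. For $\ell^2<s$ it is trivial if $A$ is large. ∎

We also need to know which rigid motions the noise contains. For vectors $q_a$ with $\sum q_a=0$, the symbol of $M$ at $\kappa=0$ is

$$
\Sigma=-\sum_{a<b}q_a\cdot D(x_a-x_b)q_b=c\int\Big|(I-\hat k\otimes\hat k)\sum_aq_ae^{ik\cdot x_a}\Big|^2\frac{dk}{|k|^{3+\epsilon}} .
$$

If $U$ is smooth, solenoidal and compactly supported, the Cauchy–Schwarz inequality in Fourier space gives

$$
\Big|\sum_aq_a\cdot U\Big(\frac{x_a-x_0}{R}\Big)\Big|^2\le C_U\,R^{-\epsilon}\,\Sigma .
\tag{9}
$$

*Proof that $\zeta(p)\le\zeta_*$.* Take $\mu=\delta_y-\delta_0$ with $|y|=2^{-K}$. The particles form two groups, and we fix a leader in each. Consider consecutive stages at scales $R=2^{-K},\dots,1$, each of duration $s=\eta R^{2-\epsilon}$.

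Suppose a stage starts with group radii at most $R/100$ and leader separation $z_0$, where $R\le|z_0|\le2R$. Call it successful if both of the following hold throughout:

- the radii stay at most $R/50$;
- the leader separation stays within $R/10$ of the uniform motion from $z_0$ to $3R\hat z_0$.

Success provides the starting conditions for the next stage.

Add to one group the uniform drift $(3R\hat z_0-z_0)/s$, switched off at failure. This does not change the law of the motion inside either group. By Lemma 1 and (8), success then has probability at least $1/2$ for some small $\eta=\eta(\epsilon)$.

Apply (9) with $x_0$ at the leader of the drifted group, and with $U$ constant on $|x|\le1/10$ and zero on $|x|\ge1/2$. The Girsanov energy of the drift is at most $C(R/s)^2R^{-\epsilon}s=C/\eta$. The Girsanov density thus has second moment at most $e^{C/\eta}$. By Cauchy–Schwarz, success without the drift has probability at least $\frac14e^{-C/\eta}=:2^{-\zeta_*}$.

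During a successful last stage, the leader separation $z$ satisfies $0.9\le|z|\le3.1$. For half of all orientations $|e_1\cdot z|\ge0.45$, and then

$$
\sqrt\phi\ge|e^{ie_1\cdot z}-1|-\tfrac1{25}\ge0.4 .
$$

The total duration of the stages is bounded. So when all of them succeed, the rotation average of $V$ exceeds a constant $c>0$. Jensen's inequality gives $\bar h_m\ge c^m2^{-(K+1)\zeta_*}$, and (7) gives $\zeta(2m)\le\zeta_*$. ∎

Let us now come to the hierarchy. The mechanism is that a cloud of size $R$ undergoes a rigid rotational diffusion with rate of order $R^{\epsilon-2}$, however many particles it holds.

Let $L_1,L_2,L_3$ generate rotations of the whole configuration. On sector $j$ one has $\sum L_i^2=-\lambda_j$, with $\lambda_j=j(j+1)$. Fix $r>0$ and apply (9) with $x_0=x_1$ and $U=e_i\times x$ on the unit ball. For a small $c_0=c_0(\epsilon)$, the operator

$$
M'=M-\Omega\sum_iL_i^2,\qquad \Omega(x)=c_0\max(\varrho(x),r)^{\epsilon-2},
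$$

is still strictly elliptic. Put $\tau_s=\int_0^s\Omega(X_t)\,dt$, and let $T(\rho)$ be the first time at which $\varrho\ge\rho$.

**Lemma 2.** *Let $(m-M)h=G$, with $h$ of class $C^2$ and $G$ locally Lipschitz. Then, with $T=T(\rho)$,*

$$
|\Pi_jh(x)|\le(2j+1)^2\,\mathbb E_x\Big[e^{-mT-\lambda_j\tau_T}\,\overline{|h|}(X_T)+\int_0^Te^{-ms-\lambda_j\tau_s}\,\overline{|G|}(X_s)\,ds\Big].
\tag{10}
$$

*Moreover, there are $0<\beta\le1$ and $\beta_0>0$, depending only on $\epsilon$, such that for $\lambda\ge0$ and $\varrho(x)\le r\le\rho$,*

$$
\mathbb E_xe^{-\lambda\tau_T}\le C_\lambda\,(r/\rho)^{\beta\sqrt\lambda-\beta_0}.
\tag{11}
$$

*Proof.* The first part is a version of Kato's diamagnetic inequality [15]. Since $M$ commutes with rotations,

$$
(m+\lambda_j\Omega-M')\Pi_jh=\Pi_jG .
$$

Let $Y(x)$ be the expectation in (10). By the Feynman–Kac formula, $(m+\lambda_j\Omega-M)Y=\overline{|G|}$ in $\{\varrho<\rho\}$, with boundary values $\overline{|h|}$. As $Y$ is rotation invariant, we may replace $M$ by $M'$ in this equation. We have $|\Pi_jh|\le(2j+1)^2\overline{|h|}$, and likewise for $G$. The maximum principle applied to $(2j+1)^2Y\pm\Pi_jh$ gives (10).

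For the second part, let $R_k=2^kr$, $T_k=T(R_k)$ and $\vartheta_k=(T_{k+1}-T_k)R_k^{\epsilon-2}$. Between $T_k$ and $T_{k+1}$, $\tau$ increases by at least $c_02^{\epsilon-2}\vartheta_k$. Conditionally on the past, Lemma 1 with $\ell=\frac12$ gives $\mathbb P(\vartheta_k\le s)\le Ae^{-1/(4As)}$. Hence

$$
\mathbb Ee^{-b\vartheta_k}\le A\int_0^\infty b\,e^{-bs-1/(4As)}\,ds\le2Ae^{-\sqrt{b/(2A)}} .
$$

Take $b=c_02^{\epsilon-2}\lambda$ and multiply over the $\lfloor\log_2(\rho/r)\rfloor$ octaves. ∎

*Proof of the lower bound in (4).* We first show that, for all $m,j\ge0$ and $r\le1$,

$$
\sup_{\varrho\le r}|\Pi_jh_m|\le C_{m,j}\,r^{\beta j-\beta_0}.
\tag{12}
$$

This is trivial for $m=0$ and for $j=0$. We use induction on $m$.

Write $\phi=\sum_{i<j}\phi_i+O(\varrho^j)$, where $\phi_i$ is the homogeneous Taylor term of degree $i$. It is $O(\varrho^i)$ and contains only angular momenta up to $i$. Thus only the sectors $|j'-j|\le i$ of $h_{m-1}$ contribute to $\Pi_j(\phi_ih_{m-1})$. Since $\beta\le1$, the induction hypothesis gives, for $R\le1$,

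$$
\sup_{\varrho\le R}|\Pi_j(\phi h_{m-1})|\le C\sum_{i<j}R^{\,i+\beta(j-i)-\beta_0}+CR^j\le CR^{\sigma},\qquad \sigma=\beta j-\beta_0 .
$$

Apply (10) to $\Pi_jh_m$, with $\rho=R_K\in(\frac12,1]$, and split the time integral at the $T_k$. Put $\sigma'=\beta\sqrt{\lambda_j}-\beta_0>\sigma$. By (11),

$$
|\Pi_jh_m(x)|\le Cr^{\sigma'}+Cr^\sigma+C\sum_{k<K}R_{k+1}^{\sigma}\,(r/R_k)^{\sigma'}\le Cr^\sigma .
$$

This proves (12). By (7) and polarization,

$$
\xi^j(p)\ge\beta j-\beta_0\qquad\text{for all even }p .
\tag{13}
$$

Low sectors need a second estimate. Let $p=2m$, and start from a configuration of size at most $r$ representing $\mu$. Apply (10) to (6) with $\rho=r^{3/4}$. We use three facts:

- $\phi\le C\varrho^2$, because $\sum c_a=0$;
- $e^{-ms}\bar h_m(X_s)$ is a supermartingale, by (6), and the same holds with $m-1$ in place of $m$;
- $z\le\delta+\delta^{1-Q}z^Q$ for $z\ge0$, $\delta>0$ and $Q\ge1$.

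Taking $z=e^{-\lambda_j\tau_T}$ and $\delta=r^{1/Q}$, we get

$$
|\Pi_jh_m(x)|\le C\Big[r^{1/Q}\,\bar h_m(x)+r^{\frac1Q-1+\frac14(\beta\sqrt{Q\lambda_j}-\beta_0)}+r^{3/2}\,\bar h_{m-1}(x)\Big].
\tag{14}
$$

Fix $Q\ge2$, depending only on $\epsilon$, with $\frac14(\beta\sqrt Q-\beta_0)\ge\zeta_*+1$. By (7) and Minkowski's inequality, the first term has exponent at least $\zeta(p)+1/Q$. The second has exponent at least $\zeta_*+1/Q$. Concavity gives $\zeta(p)-\zeta(p-2)\le\zeta(2)<1$, so the third has exponent at least $\zeta(p)+1/2$. Hence

$$
\xi^j(p)\ge\zeta(p)+1/Q\qquad(j\ge1).
\tag{15}
$$

Combine (13) and (15) with weights $t$ and $1-t$, where $t>0$ satisfies $t(\beta_0+\zeta_*)\le(1-t)/Q$. This gives $\xi^j(p)\ge\zeta(p)+t\beta j$, so we may take $\gamma=t\beta$. ∎

It remains to address intermittency in the anisotropic sectors, that is, the upper bounds. These require excluding cancellations in signed projections. Anisotropic exponents have been estimated before by matching the nonlinear term to a large-scale input [3], and white forcing is known to give closed input terms [16]. Our device is to choose an observable whose input term is exactly a nonzero constant times a positive, rotation-invariant moment.

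Let $\chi$ and $\varphi$ be real radial functions whose Fourier transforms are smooth and compactly supported. Take $\hat\chi=1$ on $|k|\le1$. Take $\hat\varphi$ supported in $\frac12\le|k|\le2$, with $\sum_{i\in\mathbb Z}\hat\varphi(2^ik)=1$ for $k\ne0$. Write $\chi_r=r^{-3}\chi(\cdot/r)$, and similarly $\varphi_r$.

The band-pass field $u_r=\varphi_r*v$, or $\varphi_r*\theta$, controls the increments through the usual Littlewood–Paley inequality [17]:

$$
\|\delta_yv\|_n\le C|y|+C\sum_{i\ge0}\min(1,2^i|y|)\,\|u_{2^{-i}}\|_n .
$$

It passes to the limit because (H) makes the high-frequency remainder uniformly small. If $\langle|u_r|^n\rangle=O(r^\sigma)$, it gives $\zeta(n)\ge\min(\sigma,n)$. By (5), for even $n$,

$$
\langle|u_r|^n\rangle=O(r^\sigma)\quad\Longrightarrow\quad\sigma\le\zeta(n).
\tag{16}
$$

For $n=0$ this is trivial.

*Proof of the upper bound in (3).* Let $p=2m+3$ and $r<1/4$, and write $u=u_r$. With the null vector $w=e_1+ie_2$, define

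$$
B=(w\cdot\nabla)^{j/2-1}\,w\cdot(\nabla\times\chi_r*v),\qquad \mathcal G=B^2|u|^{2m}.
$$

At the origin, $\mathcal G$ is a polynomial in finitely many Fourier modes, so Itô's formula applies. The forced modes do not appear in $u$, and they pass unchanged through $\chi_r$. A field $e_3F(x_1)$ contributes $-iF^{(j/2)}$ to $B$. The mean Itô term is therefore exactly

$$
-(f_1^2+2^jf_2^2)\,\langle|u|^{2m}\rangle .
$$

At fixed $r$ the viscous term is $O(\nu)$, by (H). For the nonlinear term, write

$$
\mathbb P(v\cdot\nabla v)=v(0)\cdot\nabla v+\mathbb P\,\nabla\cdot(\delta v\otimes\delta v).
$$

The sweeping part contributes $-\langle v\cdot\nabla\mathcal G\rangle$, which vanishes by homogeneity and incompressibility. The rest contributes

$$
\big\langle2B\dot B\,|u|^{2m}+2m\,B^2|u|^{2m-2}\,u\cdot\dot u\big\rangle ,
$$

where the dots are computed from $\dot v=-\mathbb P\,\nabla\cdot(\delta v\otimes\delta v)$.

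The kernels of $B$ and $u$ have zero mean, so these factors are linear in the increments. The factors $\dot B$ and $\dot u$ are quadratic in them. All four kernels are Schwartz functions: the curl removes $\mathbb P$ from $\dot B$, and the symbol of $\mathbb P$ is smooth on the support of $\hat\varphi$. The pressure thus produces no long-range tail.

The resulting kernel $\mathcal K$ is a homogeneous polynomial of degree $j$ in $w$, and it is otherwise built from rotation-invariant operations. On the cone $w\cdot w=0$, such polynomials carry the irreducible representation $j$. Hence $\mathcal K$ pairs only with $\Pi_jF_p$. Stationarity and the limit $\nu\to0$ give the exact law

$$
(f_1^2+2^jf_2^2)\,\langle|u_r|^{p-3}\rangle=r^{-j-1}\int\mathcal K(z)\cdot(\Pi_jF_p)(rz_1,rz_1,rz_2,\dots,rz_{p-1})\,dz ,
\tag{17}
$$

with $\mathcal K$ a Schwartz tensor independent of $r$.

Take $0\le\sigma<\xi^j(p)$; if $\xi^j(p)=0$ there is nothing to prove. Since $F_p$ is bounded, $|\Pi_jF_p|\le C\max_a|y_a|^\sigma$ at all separations. The right side of (17) is then $O(r^{\sigma-j-1})$, and (16) gives $\sigma-j-1\le\zeta(p-3)$. ∎

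*Proof of the upper bound in (4).* Let $p=2m+2$ and $r<1/4$. Test (2) against

$$
\mathcal K_r=\psi_r\otimes\psi_r\otimes\varphi_r^{\otimes2m},\qquad \psi_r=(w\cdot\nabla)^{j/2}\chi_r .
$$

Only the pair $(1,2)$ survives on the right, with coefficient $\hat\psi_r(e_1)\hat\psi_r(-e_1)=1$. Since $\nabla\cdot D=0$, the operator $M$ is formally self-adjoint, and

$$
\langle u_r^{\,p-2}\rangle=\int C_p\,\Big(\frac p2-M\Big)\mathcal K_r .
\tag{18}
$$

The new kernel has zero integral in each variable, again because $\nabla\cdot D=0$. So $C_p$ can be replaced by $F_p$. The kernel lies in sector $j$, so $F_p$ can be replaced by $\Pi_jF_p$.

At $\kappa=0$ the kernel decays rapidly beyond the scale $r$ and has $L^1$ norm $O(r^{\epsilon-2-j})$. For $0\le\sigma<\xi^j(p)$, the right side of (18) is therefore $O(r^{\sigma+\epsilon-2-j})$. Now (16) gives the bound. ∎

In conclusion, Theorem 1 ties the even anisotropic sectors of the Navier–Stokes RKF to the isotropic one. At every odd order,

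$$
0\le\xi^j(p)-\zeta(p)\le j+1 .
$$

All these sectors share the asymptotic slope $\lim\zeta(p)/p$, and each has bounded exponents if and only if the isotropic sector does. For these correlations, the excess intermittency reported in [2] can shift an exponent only by an amount bounded independently of the order.

Theorem 2 establishes both trends seen in [2], nonperturbatively, in the scalar model:

- **Hierarchy.** The exponents grow linearly in $j$, and $\xi^j(p)<\xi^{j'}(p)$ at every even order once $j'>(j+1)/\gamma$.
- **Saturation.** Each sector stays below $\zeta_*+j+1$ at all even orders.

Moreover, the gap never falls below $\gamma j$. In this model saturation does not prevent the recovery of isotropy, even at arbitrarily high order.

Several points remain open. For Navier–Stokes, (H) is an assumption, the upper bound covers only odd orders, and we have not proved that the exponents grow with $j$. In both systems the lower bounds apply to two-point structure functions, whereas the upper bounds concern the multipoint functions, and we have not shown that the two sets of exponents coincide. The upper bounds come from the forcing, so they do not bound the zero-mode exponents separately. Finally, the inequality $\xi^j(p)<\xi^{j+2}(p)$ between neighbouring sectors is not proved in either system.

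---

[1] I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[2] L. Biferale and F. Toschi, Phys. Rev. Lett. **86**, 4831 (2001); arXiv:nlin/0012032.

[3] L. Biferale, I. Daumont, A. Lanotte and F. Toschi, Phys. Rev. E **66**, 056306 (2002); arXiv:nlin/0203013.

[4] K. P. Iyer, F. Bonaccorso, L. Biferale and F. Toschi, arXiv:1707.00778.

[5] V. S. L'vov, I. Procaccia and V. Tiberkevich, arXiv:nlin/0207011.

[6] L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

[7] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[8] I. Arad, V. S. L'vov, E. Podivilov and I. Procaccia, arXiv:chao-dyn/9907017; N. V. Antonov, Phys. Rev. E **60**, 6691 (1999).

[9] A. Lanotte and A. Mazzino, arXiv:chao-dyn/9903026; I. Arad and I. Procaccia, arXiv:nlin/0011026.

[10] M. Chertkov, Phys. Rev. E **55**, 2722 (1997); E. Balkovsky and V. Lebedev, Phys. Rev. E **58**, 5776 (1998).

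[11] A. Celani, A. Lanotte, A. Mazzino and M. Vergassola, Phys. Rev. Lett. **84**, 2385 (2000); arXiv:nlin/0009014.

[12] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[13] D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[14] U. Frisch, *Turbulence* (Cambridge University Press, 1995); J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).

[15] T. Kato, Israel J. Math. **13**, 135 (1972).

[16] E. A. Novikov, Sov. Phys. JETP **20**, 1290 (1965).

[17] G. L. Eyink, J. Stat. Phys. **78**, 353 (1995).
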